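\documentclass{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{nthm}[equation]{Theorem}
\newtheorem{nprop}[equation]{Proposition}
\newtheorem{nlemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{ndefn}[equation]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\RGamma}{\mathrm{R}\Gamma}
\newcommand{\Rhom}{\mathrm{R}\mathcal{H}\mathit{om}}
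\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}

\title{The homological projective dual of $\Sym^2\PP(V)$ via free resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Rennemo's theorem, which compares the derived category of a complete intersection of bilinear divisors in the stack $\Sym^2\PP(V)$ with a category of Clifford modules.

The proof uses no matrix factorisations, Knörrer periodicity or variation of GIT.
One lemma on free resolutions, applied twice, embeds the two categories in the derived categories of a Koszul complex and of a graded Clifford algebra.
Applying it requires only computations with line bundles on products of projective spaces.
The two algebras are Koszul dual, and the theorem follows.
\end{abstract}

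\section{Introduction}
Let $V$ be a vector space of dimension $n \ge 1$, and let $L \subset \Sym^2 V^\vee$ be an $l$-dimensional space of symmetric bilinear forms.
These forms cut out a closed substack $X$ of $\Sym^2\PP(V) = \PP(V)^2/\ZZ_2$, namely the preimage of $\PP(L^\perp)$ under the natural map $\Sym^2\PP(V) \to \PP(\Sym^2 V)$.

An element of $L$ is also an $O(2)$-invariant quadratic form on $V \oplus V$.
The Clifford algebras of these forms make up a sheaf of algebras $C$ on an $O(2)$-gerbe $\cY_L \to \PP(L)$.
Inside the bounded derived category of coherent $C$-modules lies the \emph{grade restricted} subcategory $D^b(\cY_L,C)_{\res}$.
It consists of the complexes on whose fibres $SO(2) = \CC^*$ acts only through characters $t^d$ with $|d| \le n/2$.
Full definitions are in Section \ref{sec:Algebras}.

Our purpose is to give an elementary proof of the main theorem of \cite{Ren20}.

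\begin{nthm}[{\cite[Thm.\ 1.1]{Ren20}}]
\label{thm:Main}
Suppose that $X$ has the expected codimension $l$.
For odd $n$:
\begin{itemize}
\item $D^b(X)$ embeds fully faithfully in $D^b(\cY_L,C)_{\res}$ when $l > n$.
\item The two categories are equivalent when $l = n$.
\item $D^b(\cY_L,C)_{\res}$ embeds fully faithfully in $D^b(X)$ when $l < n$.
\end{itemize}
For even $n$:
\begin{itemize}
\item $D^b(X)$ embeds fully faithfully in $D^b(\cY_L,C)_{\res}$ when $l > n$.
\item A non-zero triangulated category $\cC$ embeds fully faithfully in both when $n/2 < l \le n$.
\item $D^b(\cY_L,C)_{\res}$ embeds fully faithfully in $D^b(X)$ when $l \le n/2$.
\end{itemize}
\end{nthm}

No smoothness or genericity is assumed.
We check in Section \ref{sec:Common} that our $\cC$ is the same subcategory of $D^b(X)$ as the one found in \cite{Ren20}.
That paper also identifies $D^b(\cY_L,C)_{\res}$ with the derived category of a variety for certain $L$; this is a separate result, which we do not treat.

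\subsection{Proof of Theorem \ref{thm:Main}}
If $l = 0$, then $\cY_L$ is empty and there is nothing to prove, so we assume $l \ge 1$ throughout.

We work with two $\ZZ^2$-graded algebras, each carrying an involution.
The first is the Koszul complex $A$ of the equations of $X$, a dg algebra over $S = \CC[V \times V]$.
The second is the Clifford algebra $B$ over $R = \CC[L]$ whose associated sheaf is $C$.
For $I \subset \ZZ^2$, the \emph{window category} $\cW_A(I)$ consists of those dg $A$-modules which, as complexes of $S$-modules, are built from finitely many free modules with generators of weights in $I$.
The category $\cW_B(I)$ is defined likewise, with $R$ in place of $S$.
Following \cite{Ren20}, we use the sets
\begin{align*}
I_+ &= \{(i,j) \mid 0 \le i+j < 2n,\ |i-j| < n/2\} \\
&\qquad \cup \{(i,j) \mid 0 \le i+j < n,\ |i-j| = n/2\}, \\
I_- &= \{(i,j) \mid 0 \le i+j < 2l,\ |i-j| \le n/2\}.
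\end{align*}
The proof consists of the following diagram.
\[
\begin{tikzcd}
\cW_A(I_+)^{\op} \arrow{r}{\cong} \arrow{d}{\cong} & \cW_B(I_+) \arrow[hook]{r} & D_G(B) \arrow[hookleftarrow]{r} & \cW_B(I_-) \arrow{d}{\cong} \\
D^b(X)^{\op} & & & D^b(\cY_L,C)_{\res}
\end{tikzcd}
\]
The vertical functors take a module to its associated sheaf, and they are equivalences by Proposition \ref{thm:Windows}.
The horizontal equivalence is Koszul duality, Proposition \ref{thm:Koszul}.
As $X$ is a local complete intersection, dualising identifies $D^b(X)^{\op}$ with $D^b(X)$.
Hence
\[
D^b(X) \cong \cW_B(I_+) \qquad \text{and} \qquad D^b(\cY_L,C)_{\res} \cong \cW_B(I_-).
\]
We have $I_+ \subseteq I_-$ if $l \ge n$.
We have $I_- \subseteq I_+$ if $n$ is odd and $l \le n$, and also if $n$ is even and $l \le n/2$.
These inclusions give five of the six statements.
For the remaining one, take $\cC = \cW_B(I_+ \cap I_-)$, which lies in both windows.
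It is equivalent to $\cW_A(I_+ \cap I_-)^{\op}$ by Proposition \ref{thm:Koszul}, and so is non-zero by Proposition \ref{thm:NonZero}. \qed

\medskip
The main saving is in lifting a complex $\cF$ on $X$ to the window $\cW_A(I_+)$.
We take the $A$-module of derived sections of all twists of $\cF$ and run the usual construction of a free resolution, but adjoin generators only in the half-strip $I_+ + \NN\cdot(1,1)$.
Because the equations of $X$ have weight $(1,1)$, the result is also a resolution of the same kind over $S$.
Such resolutions are unique.
Over $S$ it must therefore be the finite complex that expresses $\cF$ in terms of line bundles on $\PP(V)^2$, and so it lies in the window.

\subsection{Related works}
Theorem \ref{thm:Main} belongs to Kuznetsov's homological projective duality \cite{Kuz07}.
Its proof in \cite[\S\S 3--7]{Ren20} takes place in categories of matrix factorisations and has four ingredients.
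These are Knörrer periodicity \cite{Isi13, Shi12}, the general window theorem of \cite{BFK19, HL15}, an algorithm which moves a factorisation into a non-standard window by repeated cones, and an equivalence between factorisations and Clifford modules, proved with sheaves of dg algebras.
The later paper \cite{Ren17} constructs such windows for general Lefschetz decompositions, again relying on Knörrer periodicity and the window theorem.
Here the four ingredients are replaced by Lemma \ref{thm:Lifting} and one Koszul duality for graded modules, both proved in full.

From \cite{Ren20} we keep the sets $I_+$ and $I_-$, called $S_+$ and $S_{-,\res}$ there, and the plan of comparing two windows in one category.
That plan goes back to Segal \cite{Seg11} and Herbst, Hori and Page \cite{HHP08}.
The combinatorics of our Section \ref{sec:Positive} is also that of \cite[\S 5]{Ren20}, but we need it only for line bundles.

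Deducing a window theorem from a statement about vector bundles on the ambient space is an idea used for factorisations in \cite{Seg11, ADS15}; see \cite{OT19, Hir20} for versions based on tilting.
Windows on a derived zero locus that are defined through the pushforward to the ambient space appear in \cite{HLS20, Tod19}.
The resolutions of Lemma \ref{thm:Resolutions} are cellular approximations in the sense of \cite{DGI06}.
When the allowed weights form a half-plane, they amount to truncating the module of sections, as in Orlov's theorem \cite{Orl09} and its extension to dg algebras \cite{BS23}.
Our contribution is to use them for a half-strip, where truncation is not available, and to obtain both window equivalences from their uniqueness.

Koszul duality between intersections of quadrics and graded Clifford algebras extends the correspondence of \cite{BGG78}.
It is due to Buchweitz \cite[Appendix]{BEH87} and Kapranov \cite{Kap89}, and it underlies \cite{Kuz08}.
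We need it for the dg algebra $A$, because for $l > n$ the equations of $X$ are not a regular sequence in $S$.
The argument in Section \ref{sec:Koszul} is the standard one with a twisting cochain, cf.\ \cite{BGS96, Pos11}.

\subsection{Conventions}
\label{sec:Conventions}
The ground field is $\CC$, quotients are stack quotients, and $0 \in \NN$.
Modules are left modules unless we say otherwise.
Tensor products and duals of complexes follow the Koszul sign rule.
The category \emph{generated} by a set of objects is the smallest strictly full triangulated subcategory containing them.

Besides the formalism of derived functors and the basic properties of Koszul complexes and Clifford algebras, we use three classical facts.
\begin{itemize}
\item For $k \ge 1$, the cone of $\CC[t_1, \ldots, t_k] \to \RGamma(\CC^k \setminus 0, \cO)$ has cohomology only in polynomial degrees $\le -k$.
\item Beilinson's theorem \cite{Bei78}: any $k$ consecutive line bundles generate $D^b(\PP^{k-1})$, and their exterior products generate $D^b(\PP^{k-1} \times \PP^{k-1})$.
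\item Duality for a local complete intersection \cite[Ch.\ III, V]{Har66}: the functor $\DD = \Rhom(-, \cO_X(l,l)[-l])$ is an equivalence $D^b(X)^{\op} \to D^b(X)$.
Pushforward to the ambient space intertwines $\DD$ with $\Rhom(-,\cO)$.
\end{itemize}

\section{The two algebras}
\label{sec:Algebras}
Let $T = (\CC^*)^2$ and $G = T \rtimes \ZZ_2$, where the generator $\sigma$ of $\ZZ_2$ swaps the factors.
A representation of $G$ is a vector space $N = \bigoplus_{w \in \ZZ^2} N_w$ with an involution $\sigma$ exchanging $N_{(i,j)}$ and $N_{(j,i)}$.
Every representation is semisimple.
We call $w$ the \emph{weight}, and keep the word \emph{degree} for the cohomological grading.

The \emph{total weight} of $w = (i,j)$ is $|w| = i+j$.
For an integer $s$, we write $N_s$, $N_{\le s}$ and $N_{>s}$ for the parts of $N$ with total weight as indicated.
Let $\Pi = \{w \in \ZZ^2 \mid |w| \ge 0\}$.
A subset of $\ZZ^2$ is \emph{symmetric} if it is stable under $(i,j) \mapsto (j,i)$.

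\subsection{The Koszul complex}
Write $S = \CC[V \times V] = \CC[x_1, \ldots, x_n, y_1, \ldots, y_n]$.
We give $x_a$ weight $(1,0)$ and $y_a$ weight $(0,1)$, and set $\sigma x_a = y_a$.
The $2n$ variables together will also be denoted by $z_1, \ldots, z_{2n}$.
A basis $f_1, \ldots, f_l$ of $L$ consists of $\sigma$-invariant elements of $S$ of weight $(1,1)$.
Define
\[
A = S \otimes {\textstyle\bigwedge}(\theta_1, \ldots, \theta_l), \qquad d\theta_k = f_k,
\]
where $\theta_k$ is $\sigma$-invariant, of weight $(1,1)$ and degree $-1$.

Let $U_+ = (V \setminus 0)^2 \subset \Spec S$, and let $\widehat X \subset U_+$ be the zero scheme of the $f_k$.
Then $U_+/T = \PP(V)^2$ and $\widehat X/G = X$.
Since $\widehat X$ has codimension $l$ in the smooth variety $U_+$, the Koszul complex $\cO_{U_+} \otimes_S A$ is a resolution of $\cO_{\widehat X}$.

\subsection{The Clifford algebra}
Write $R = \CC[L] = \CC[p_1, \ldots, p_l]$, where the $p_k$ are dual to the $f_k$.
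They are taken to be $\sigma$-invariant and of weight $(1,1)$.
Let $U_- = L \setminus 0$ and $\cY_L = U_-/G$.
Every point of $U_-$ has stabiliser $O(2)$, with identity component $\CC^* = \{(t,t^{-1})\}$.

Let $B$ be the Clifford algebra over $R$ of the quadratic form $W = \sum p_k f_k$ on $R \otimes (V \oplus V)$.
It is generated by the basis $e_1, \ldots, e_{2n}$ of $V \oplus V$ dual to the $z_a$, and its relations are the coefficients of the identity
\begin{equation}
\label{eqn:Clifford}
\Big(\sum_a z_a \otimes e_a\Big)^2 = \sum_k f_k \otimes p_k \qquad \text{in } S \otimes B.
\end{equation}
The monomials $e_{a_1} \cdots e_{a_k}$ with $a_1 < \cdots < a_k$ form an $R$-basis of $B$.
The two copies of $V$ have weights $(1,0)$ and $(0,1)$ and are swapped by $\sigma$, so $e_a$ has the same weight as $z_a$.

The $G$-equivariant sheaf $C = \cO_{U_-} \otimes_R B$ is the sheaf of algebras on $\cY_L$ in Theorem \ref{thm:Main}.\footnote{Compare \cite[\S 7]{Ren20}. We take the generators to be the sections of the bundle on which $W$ is a quadratic form, as the relation $s \otimes s = W(s)$ there requires. Reversing products is an equivariant anti-automorphism of $C$, so left and right modules give the same category.}
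An object of $D^b(\cY_L,C)$ lies in $D^b(\cY_L,C)_{\res}$ if the cohomology of its derived fibre at each point of $U_-$ contains only characters $t^d$ of $\CC^*$ with $|d| \le n/2$.

\subsection{Functors}
To treat both sides at once, let $(P, \Lambda, U, \cA)$ stand for either
\[
(S, A, U_+, \cO_{\widehat X}) \qquad \text{or} \qquad (R, B, U_-, C).
\]
In each case $P$ is a polynomial ring and $U \subset \Spec P$ is open.
The dg algebra $\Lambda = \CC \oplus \Lambda_{>0}$ has a finite homogeneous $P$-basis, and $\cO_U \otimes_P \Lambda \to \cA$ is a quasi-isomorphism.
For now, $B$ is concentrated in degree 0.

Let $D_G(\Lambda)$ be the derived category of $G$-equivariant dg $\Lambda$-modules, and let $D_G(U,\cA)$ be that of $G$-equivariant quasi-coherent $\cA$-modules.
The objects of the latter with bounded coherent cohomology form $D^b(X)$ or $D^b(\cY_L,C)$.
Define $D_T(P)$ and $D_T(U)$ in the same way from $T$-equivariant $P$-modules and $\cO_U$-modules.
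We have two adjoint pairs, both denoted by $(r,\Gamma)$:
\[
\begin{tikzcd}[column sep = 8em, row sep = large]
D_G(\Lambda) \arrow[shift left]{r}{r \,=\, \cA \otimes^L_\Lambda -} \arrow{d} & D_G(U,\cA) \arrow[shift left]{l}{\Gamma \,=\, \RGamma(U,-)} \arrow{d} \\
D_T(P) \arrow[shift left]{r}{r \,=\, \cO_U \otimes_P -} & D_T(U) \arrow[shift left]{l}{\Gamma \,=\, \RGamma(U,-)}
\end{tikzcd}
\]
The vertical functors forget $\sigma$ and restrict scalars.
We refer to their values as \emph{underlying objects}.
They detect isomorphisms.
They commute with $\Gamma$, which is computed by a Čech complex in both rows.
They commute with $r$, because $\cO_U \otimes_P N \to \cA \otimes_\Lambda N$ is a quasi-isomorphism for semifree $N$.
They also respect the adjunctions, since both units are induced by $\nu \mapsto 1 \otimes \nu$.

\subsection{Resolutions}
Fix a symmetric set $J \subseteq \Pi$.

\begin{ndefn}
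A dg $\Lambda$-module is \emph{$J$-free} if, apart from its differential, it has the form $\Lambda \otimes E$ for a graded representation $E$ with weights in $J$.
A morphism is a \emph{$J$-isomorphism} if it is bijective on cohomology in every weight $w \in J$.
An object $N$ of the derived category is \emph{$J$-projective} if $\Hom(N,-)$ takes $J$-isomorphisms to bijections.
\end{ndefn}

We use the same terms for $T$-equivariant dg $P$-modules.
The $J$-projective objects form a triangulated subcategory.
By Yoneda's lemma, \emph{a $J$-isomorphism between $J$-projective objects is an isomorphism}.

Call a graded representation $N$ \emph{locally finite} if its weights lie in $\Pi$ and each $N_s$ has finite total dimension.

\begin{nlemma}
\label{thm:Resolutions}
The following hold both for $G$-equivariant dg $\Lambda$-modules and, with $P$ in place of $\Lambda$, for $T$-equivariant dg $P$-modules.
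\begin{enumerate}
\item For every module $Q$ there is a $J$-isomorphism $\phi : N \to Q$ such that $N$ is $J$-free and $dN \subseteq \Lambda_{>0}N$.
If $H(Q)$ is locally finite, then $N$ can be taken locally finite.
\item A $J$-free module is $J$-projective, and morphisms out of it are the same in the homotopy category and the derived category.
\end{enumerate}
\end{nlemma}
\begin{proof}
(1) Start from $N = 0$ and perform the following step for $s = 0, 1, 2, \ldots$.
A cocycle in the cone of $\phi$ is a pair $(q,\nu) \in Q \oplus N$ with $d\nu = 0$ and $dq = \phi(\nu)$.
Choose a graded subrepresentation $E_s$ of cocycles which maps isomorphically onto the cohomology of the cone in the weights $w \in J$ with $|w| = s$.
Replace $N$ by $N \oplus (\Lambda \otimes E_s)$, putting $dh = \nu$ and $\phi(h) = q$ for $h = (q,\nu) \in E_s$.
As $\Lambda = \CC \oplus \Lambda_{>0}$, this makes the cone acyclic in those weights and changes nothing in total weight below $s$.
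The earlier generators have total weight below $s$, so $\nu \in \Lambda_{>0}N$.
The union over all $s$ is the required module.
If $H(Q)$ is locally finite, then by induction each $E_s$ is finite-dimensional.

(2) Let $N = \Lambda \otimes E$ be $J$-free, and let $K$ be acyclic in all weights in $J$.
Both claims follow once we know that the complex $\Hom^\bullet(N,K)$ of equivariant module maps is acyclic.
Since $d$ preserves weights, the $\Lambda \otimes E_{\le s}$ are dg submodules of $N$.
The successive quotients are tensor products of $\Lambda$ with complexes of representations $E_s$.
The complex of equivariant linear maps $E_s \to K$ is acyclic by semisimplicity.
So $\Hom^\bullet(N,K)$ is the inverse limit of a tower of surjections of acyclic complexes, and is therefore acyclic.
\end{proof}

\section{Window categories}
\label{sec:Windows}
Let $P(-v)$ be the free $P$-module with one generator of weight $v$, and let $\cO(-v) = rP(-v)$.
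For $I \subset \ZZ^2$, write $\langle I \rangle_P \subset D_T(P)$ and $\langle I \rangle_U \subset D_T(U)$ for the categories generated by these objects with $v \in I$.

\begin{ndefn}
The category $\cW_\Lambda(I)$ is the full subcategory of $D_G(\Lambda)$ of objects whose underlying object lies in $\langle I \rangle_P$.
The category $D_G(U,\cA)_I$ is the full subcategory of $D_G(U,\cA)$ of objects whose underlying object lies in $\langle I \rangle_U$.
\end{ndefn}

Both categories are triangulated, and $r$ maps the first to the second.

\begin{nprop}
\label{thm:Windows}
The functors $r$ give equivalences
\[
\cW_A(I_+) \cong D^b(X) \qquad \text{and} \qquad \cW_B(I_-) \cong D^b(\cY_L,C)_{\res}.
\]
\end{nprop}
\begin{proof}
Apply Lemma \ref{thm:Lifting} with $I = I_\pm$.
For $A$, its hypotheses are checked in Lemma \ref{thm:PlusHypotheses} and its target is identified in Lemma \ref{thm:PlusGeneration}.
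For $B$, both are done in Lemma \ref{thm:Minus}.
\end{proof}

\subsection{Lifting to a window}

\begin{nlemma}
\label{thm:Lifting}
Let $I \subseteq J$ be symmetric subsets of $\Pi$ such that:
\begin{itemize}
\item[(a)] $J + u \subseteq J$ for each weight $u$ of a homogeneous $P$-basis of $\Lambda$.
\item[(b)] The map $P \to \RGamma(U,\cO)$ is a quasi-isomorphism in weight $w - v$ for all $v \in I$ and $w \in J$.
\end{itemize}
Then $r : \cW_\Lambda(I) \to D_G(U,\cA)_I$ is an equivalence.
\end{nlemma}
\begin{proof}
By (a), a $J$-free $\Lambda$-module is also $J$-free over $P$.
By (b), the unit $N' \to \Gamma rN'$ is a $J$-isomorphism for $N' = P(-v)$ with $v \in I$.
The same is then true for all $N'$ in $\langle I \rangle_P$, and hence for all $N'$ in $\cW_\Lambda(I)$.
For such an $N'$ and any $J$-projective $N$ over the same algebra, we get
\begin{equation}
\label{eqn:Hom}
\Hom(N,N') \cong \Hom(N, \Gamma rN') \cong \Hom(rN, rN').
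\end{equation}
The objects of $\langle I \rangle_P$ are $J$-projective, since its generators are $J$-free.
So $r : \langle I \rangle_P \to \langle I \rangle_U$ is fully faithful.
Its image contains the generators, so it is an equivalence.

\emph{Full faithfulness.}
Given $N \in \cW_\Lambda(I)$, use Lemma \ref{thm:Resolutions} to choose a $J$-isomorphism $\widetilde N \to N$ from a $J$-free $\Lambda$-module.
The underlying map in $D_T(P)$ is a $J$-isomorphism between $J$-projective objects, so it is an isomorphism.
Thus $N \cong \widetilde N$ is $J$-projective in $D_G(\Lambda)$, and \eqref{eqn:Hom} applies.

\emph{Essential surjectivity.}
Given $\cF \in D_G(U,\cA)_I$, choose a $J$-isomorphism $\phi : N \to \Gamma\cF$ from a $J$-free $\Lambda$-module.
We claim that $N \in \cW_\Lambda(I)$ and that the adjoint map $rN \to \cF$ is an isomorphism.
Both claims concern only the underlying objects, so we pass to $D_T(P)$ and $D_T(U)$.

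There we have an isomorphism $rQ \to \cF$ for some $Q \in \langle I \rangle_P$.
Its adjoint $\psi : Q \to \Gamma rQ \cong \Gamma \cF$ is a $J$-isomorphism.
As $N$ is $J$-projective over $P$, we can write $\phi = \psi\alpha$ with $\alpha : N \to Q$.
Now $\alpha$ is a $J$-isomorphism between $J$-projective objects, hence an isomorphism.
This proves both claims.
\end{proof}

\subsection{The positive window}
\label{sec:Positive}
Here $(P,\Lambda,U) = (S,A,U_+)$, so $D_T(U)$ is the derived category of $\PP(V)^2$.

\begin{nlemma}
\label{thm:PlusHypotheses}
The hypotheses of Lemma \ref{thm:Lifting} hold for $J = I_+ + \NN\cdot(1,1)$ and any symmetric $I \subseteq I_+$.
\end{nlemma}
\begin{proof}
The monomials in the $\theta_k$ have weights in $\NN \cdot (1,1)$, which gives (a).
By the Künneth formula, the cone of $S \to \RGamma(U_+,\cO)$ can have cohomology in weight $(a,b)$ only if
\[
a, b \le -n, \qquad \text{or} \qquad a \le -n,\ b \ge 0, \qquad \text{or} \qquad a \ge 0,\ b \le -n.
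\]
Let $(a,b) = w - v$ with $w \in J$ and $v = (i,j) \in I_+$.
Then $a + b \ge -|v| > -2n$, which rules out the first case.
Also $|a - b| \le n$, so in the other two cases $(a,b)$ must be $(-n,0)$ or $(0,-n)$.
But $|a-b| = n$ forces $|i-j| = n/2$.
Then $|v| < n$ by the definition of $I_+$, so $a + b > -n$, a contradiction.
\end{proof}

The Koszul complexes of the $x_a$ and of the $y_a$ are exact on $U_+$.
Their twists show that, for $v = (i,j)$, the bundle $\cO(-v)$ lies in both $\langle v^{\downarrow} \rangle_U$ and $\langle v^{\uparrow} \rangle_U$, where
\begin{equation}
\label{eqn:Moves}
v^{\downarrow} = \{(i-k,j) \mid 1 \le k \le n\}, \qquad v^{\uparrow} = \{(i,j+k) \mid 1 \le k \le n\}.
\end{equation}

\begin{nlemma}
\label{thm:PlusGeneration}
We have $\langle I_+ \rangle_U = D^b(\PP(V)^2)$, and hence $D_G(U_+,\cO_{\widehat X})_{I_+} = D^b(X)$.
\end{nlemma}
\begin{proof}
The band $0 \le |v| < 2n$ contains the square $[0,n-1]^2$.
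By Beilinson's theorem, it is thus enough to show $\cO(-v) \in \langle I_+ \rangle_U$ for each $v = (i,j)$ in this band.
We use induction on $|i-j|$.
We may assume $v \notin I_+$, and by symmetry $i - j \ge n/2$.

If $i - j = n/2$, then $|v| \ge n$ and $v^{\downarrow} \subseteq I_+$.
If $i - j > n/2$, use $v^{\downarrow}$ when $|v| \ge n$ and $v^{\uparrow}$ when $|v| < n$.
The chosen set lies in the band.
The induction hypothesis applies to its points, because $|i-j-k| < i-j$ for $1 \le k \le n$.
\end{proof}

\subsection{The negative window}
Here $(P,\Lambda,U) = (R,B,U_-)$.

\begin{nlemma}
\label{thm:Minus}
The hypotheses of Lemma \ref{thm:Lifting} hold for $I = I_-$ and $J = \Pi$, and
\[
D_G(U_-,C)_{I_-} = D^b(\cY_L,C)_{\res}.
\]
\end{nlemma}
\begin{proof}
Condition (a) holds because the weights of $B$ lie in $\Pi$.
The cone of $R \to \RGamma(U_-,\cO)$ has cohomology only in total weights $\le -2l$, whereas $|w - v| > -2l$ for $w \in \Pi$ and $v \in I_-$.
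This gives (b).

The subgroup $\CC^* = \{(t,t^{-1})\}$ acts trivially on $U_-$.
So every $\cE \in D^b(U_-/T)$ is a finite direct sum of complexes $\cE_d$ on which $\CC^*$ acts by $t^d$.
For fixed $d$, twisting by $\cO(d,0)$ identifies the category of such complexes with $D^b(\PP(L))$.
The bundle $\cO(-i,-j)$ belongs to the summand $d = i-j$.

If $|d| \le n/2$, the line $i - j = d$ meets $I_-$ in $l$ consecutive lattice points.
These give $l$ consecutive line bundles on $\PP(L)$, which generate by Beilinson's theorem.
If $|d| > n/2$, the line misses $I_-$.
Thus $\cE \in \langle I_- \rangle_U$ exactly when $\cE_d = 0$ for all $|d| > n/2$.
By Nakayama's lemma, $\cE_d$ vanishes if and only if all its derived fibres do, so this is the grade restriction condition.
\end{proof}

\subsection{The common subcategory}
\label{sec:Common}
We return to $U = U_+$, and put $I_0 = I_+ \cap I_- = \{v \in I_+ \mid |v| < 2l\}$.
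By Lemmas \ref{thm:Lifting} and \ref{thm:PlusHypotheses}, the functor $r$ identifies $\cW_A(I_0)$ with the category of those complexes on $X$ whose underlying object lies in $\langle I_0 \rangle_U$.

\begin{nprop}
\label{thm:NonZero}
If $n$ is even and $n/2 < l \le n$, then $\cW_A(I_0) \ne 0$.
\end{nprop}
\begin{proof}
The scheme $\widehat X/T$ is cut out by $l \le 2n-2$ ample divisors in $\PP(V)^2$, so $X$ is non-empty.
This settles the case $l = n$, where $I_0 = I_+$.

Suppose $l < n$.
Let $v = (i,j)$ be the lattice point with $i - j = n/2$ and $|v| \in \{-1,0\}$.
The sheaf $\cO_{\widehat X}(-i,-j) \oplus \cO_{\widehat X}(-j,-i)$ is non-zero and $G$-equivariant.
By symmetry, it suffices to show that its first summand lies in $\langle I_0 \rangle_U$.
The Koszul resolution of that summand is made of the bundles $\cO(-u)$ with $u = v + (k,k)$ and $0 \le k \le l$.
These $u$ satisfy $-1 \le |u| \le 2l$, and there are three cases.
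\begin{itemize}
\item If $|u| = -1$, then $u^{\uparrow} \subseteq I_0$.
\item If $0 \le |u| < n$, then $u \in I_0$.
\item If $n \le |u| \le 2l$, then $u^{\downarrow} \subseteq I_0$, using $2l - n < n$ for its last point.
\end{itemize}
In each case $\cO(-u) \in \langle I_0 \rangle_U$, by \eqref{eqn:Moves}.
\end{proof}

Although the theorem does not require it, we can describe the image of $\cC = \cW_B(I_0)$ in $D^b(X)$, for any $n$ and $l$.
We identify $D^b(X)^{\op}$ with $D^b(X)$ by the functor $\DD$ of Section \ref{sec:Conventions}.
The image then consists of the complexes whose underlying object lies in the category generated by the $\cO(v)$ with $v \in I_0$.

Lemma \ref{thm:PlusHypotheses} gives $\RHom(\cO(v),\cO(w)) = S_{w-v}$ for $v, w \in I_+$.
With Lemma \ref{thm:PlusGeneration}, this shows that the $\cO(v)$, $v \in I_+$, ordered by total weight, form a full exceptional collection on $\PP(V)^2$.
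The set $I_0$ indexes an initial segment of it.
By adjunction, the image of $\cC$ is therefore the right orthogonal of the bundles on $X$ given by the irreducible representations of $G$ with weights in $I_+ \setminus I_0$.
This agrees with the description in \cite[\S 2.5, \S 5.3]{Ren20}.

\section{Koszul duality}
\label{sec:Koszul}
It remains to compare the windows of the two algebras.

\begin{nprop}
\label{thm:Koszul}
For each finite symmetric set $I \subset \Pi$ there is an exact equivalence $\cW_A(I)^{\op} \cong \cW_B(I)$.
These equivalences are restrictions of a single functor.
\end{nprop}
\begin{proof}
Let $D^{\mathrm{lf}}(\Lambda) \subset D_G(\Lambda)$ be the full subcategory of objects with locally finite cohomology.
Lemma \ref{thm:Resolutions}, with $J = \Pi$, identifies it with the homotopy category of locally finite $\Pi$-free modules.
In Section \ref{sec:KoszulFunctors} we define contravariant dg functors $F$ and $F'$ between such modules over $A$ and over $B$.
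By Lemma \ref{thm:Counit}, they induce inverse equivalences $D^{\mathrm{lf}}(A)^{\op} \cong D^{\mathrm{lf}}(B)$.

By Lemma \ref{thm:Fibres}, the same weights occur in the cohomology of $\CC \otimes^L_S N$ and in that of $\CC \otimes^L_R FN$.
By Lemma \ref{thm:WindowByWeights}, these weights decide whether $N$ and $FN$ lie in their windows.
\end{proof}

\begin{nlemma}
\label{thm:WindowByWeights}
Let $I \subset \Pi$ be finite.
An object $N$ of $D_G(\Lambda)$ lies in $\cW_\Lambda(I)$ if and only if $H(N)$ is locally finite and the weights of $H(\CC \otimes^L_P N)$ lie in $I$.
\end{nlemma}
\begin{proof}
The two conditions hold for $P(-v)$ with $v \in I$, and they pass to shifts and cones, so they are necessary.
Conversely, suppose they hold.
Lemma \ref{thm:Resolutions} gives a quasi-isomorphism $P \otimes E \to N$ over $P$, with $E$ locally finite and $dE \subseteq P_{>0} \otimes E$.
Then $E = H(\CC \otimes^L_P N)$ has weights in the finite set $I$, and so is finite-dimensional.
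The finite filtration by the $P \otimes E_{\le s}$ shows that $P \otimes E \in \langle I \rangle_P$.
\end{proof}

\subsection{The functors}
\label{sec:KoszulFunctors}
We first regrade $B$, placing $e_a$ in degree 1 and $p_k$ in degree 2, with zero differential.
This does not change its dg category of equivariant modules.
To convert a complex $M$ of modules over the old $B$ into a dg module over the new one, raise degrees on $M_w$ by $|w|$.
Then multiply each operator of degree $k$, whether the differential or a module map, by $(-1)^{k|w|}$ on $M_w$.
The conversion preserves local finiteness, freeness, and the set of weights of $H(\CC \otimes_R M)$.

In the dg algebra $A \otimes B \cong B \otimes A$, consider the $\sigma$-invariant element of degree 1
\[
\tau = \sum_a z_a \otimes e_a - \sum_k \theta_k \otimes p_k.
\]
The two sums anticommute, and the second has square zero.
So \eqref{eqn:Clifford} gives
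\begin{equation}
\label{eqn:MC}
\tau^2 = \sum_k f_k \otimes p_k = -d\tau.
\end{equation}

For a locally finite module $N$, let $N^* = \bigoplus_w \Hom_\CC(N_w,\CC)$.
We give the summand indexed by $w$ the weight $w$, rather than $-w$.
Then $N^*$ is a right dg module, on which an element of weight $u$ lowers weights by $u$.
For locally finite dg modules $N$ over $A$ and $M$ over $B$, put
\[
FN = B \otimes N^*, \qquad F'M = A \otimes M^*.
\]
Both tensor products are right dg modules over $A \otimes B$.
We replace their usual differential $d$ by
\[
\xi \mapsto d\xi - (-1)^{\deg \xi}\, \xi\tau.
\]
This operator preserves weights, commutes with $\sigma$, and squares to zero by \eqref{eqn:MC}.
Left multiplication makes $FN$ a locally finite $\Pi$-free dg $B$-module, and makes $F'M$ a locally finite $\Pi$-free dg $A$-module.
Thus $F$ and $F'$ are contravariant dg functors.
Both preserve short exact sequences.

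\begin{nlemma}
\label{thm:Fibres}
The cohomology of $\CC \otimes^L_R FN$ in weight $w$ is dual to that of $\CC \otimes^L_S N$ in weight $w$.
\end{nlemma}
\begin{proof}
Since $FN$ is free over $R$, the first complex is obtained by setting $p_k = 0$.
The result is $\bigwedge(e_1, \ldots, e_{2n}) \otimes N^*$, with its differential twisted by $\sum z_a \otimes e_a$.
In each weight, this is the dual of the Koszul complex of $z_1, \ldots, z_{2n}$ on $N$, which computes $\CC \otimes^L_S N$.
\end{proof}

\subsection{The equivalence}

\begin{nlemma}
\label{thm:Acyclic}
The complexes $FA$ and $F'B$ are acyclic in every weight $w \ne 0$.
\end{nlemma}
\begin{proof}
The definitions of $A$, $B$ and $\tau$ still make sense if every $f_k$ is replaced by zero.
In that case each complex is a tensor product with one factor for each pair $(z_a,e_a)$ and one for each pair $(\theta_k,p_k)$.
Each factor is $\CC[t] \xrightarrow{t} \CC[t]$ or its graded dual, and has cohomology $\CC$ in weight 0.
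So the claim holds in this case.

In general, take the monomial bases of $A$ and $B$ and their dual bases.
Grade each complex by the total number of letters $z_a$ and $e_a$ in a basis element.
The differential is the one for $f_1 = \cdots = f_l = 0$, which preserves this number, plus terms that come from $d\theta_k = f_k$ and from reordering the $e_a$.
These extra terms all lower the number by 2 on $B \otimes A^*$, and all raise it by 2 on $A \otimes B^*$.
In each weight $w \ne 0$ we thus have a finite filtration with acyclic associated graded complex.
\end{proof}

\begin{nlemma}
\label{thm:Counit}
There are natural quasi-isomorphisms $FF'M \to M$ and $F'FN \to N$.
\end{nlemma}
\begin{proof}
An equivariant $B$-linear map $FN \to M$ of degree 0 is determined by its restriction to $N^*$.
It is therefore the same thing as a $\sigma$-invariant element $c \in \prod_w N_w \otimes M_w$ of degree 0.
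The map commutes with the differentials exactly when $dc + \tau c = 0$.
With the roles of $A$ and $B$ exchanged, the same elements $c$ describe the morphisms $F'M \to N$.
Under this natural bijection, the identities of $F'M$ and $FN$ give natural morphisms
\[
\varepsilon_M : FF'M \to M, \qquad \varepsilon'_N : F'FN \to N.
\]

We show that $\varepsilon_M$ is a quasi-isomorphism in a given total weight $s$.
Replacing $M$ by $M/M_{>s}$ changes neither side in that total weight, so we may assume that the filtration of $M$ by the dg submodules $M_{>k}$ is finite.
Since $FF'$ preserves short exact sequences, the five lemma reduces us to the case where $M$ has a single total weight.
Then $B_{>0}$ acts on $M$ by zero, so $FF'M = FA \otimes M$.
The map $\varepsilon_M$ is the projection of $FA$ onto its weight 0 part $\CC$, tensored with $\id_M$.
It is a quasi-isomorphism by Lemma \ref{thm:Acyclic}.

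The argument for $\varepsilon'_N$ is the same, with $F'B$ in place of $FA$.
\end{proof}

\end{document}
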